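\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{clique-precise}{Theorem 1}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\KL}{KL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\bM}{\mathbf{M}}

\title{Tight Sample Bounds for Testing Cliques and Colorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of testing the $\rho$-clique property in the dense graph model up to a constant factor. For $\rho\le\frac12$ and $\epsilon\le\rho^2/64$, it is $\Theta(\frac{\rho^3}{\epsilon^2}\ln^2\frac1\rho)$. Both the upper and the lower bound are new. We also show that $k$-colorability is testable with one-sided error from $O(\frac{\ln^2k}{\epsilon})$ sampled vertices, which improves exponentially on the dependence on $k$ in the recent bound $O(\frac{k\ln k}{\epsilon})$. This bound is optimal whenever $\epsilon\le k^{-1-\alpha}$ for a fixed $\alpha>0$, which disproves the conjecture of Kushnir and Shapira that $\Theta(\frac{\ln k}{\epsilon})$ is the correct order. The upper bounds come from a local optimality argument that reduces the comparison between a graph and its sample to a statement about vertex degrees. The lower bounds come from bilinear forms over $\F_2$.
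\end{abstract}

\section{Introduction}

How many random vertices of a graph must we see before we can tell that it is far from having a large clique, or far from being $k$-colorable? Goldreich, Goldwasser, and Ron~\cite{GGR98} showed that in both cases the answer is independent of the size of the graph. Our goal is to find its exact order of magnitude.

A graph $G$ on $n$ vertices is \emph{$\epsilon$-far} from a property $\Pi$ if it differs from every graph in $\Pi$ in at least $\epsilon n^2$ edges. A \emph{canonical $\epsilon$-tester} with sample cost $s$ is a randomized algorithm that sees only the subgraph $G[S]$ induced by a uniformly random set $S$ of $s$ vertices. It must accept graphs in $\Pi$, and reject graphs that are $\epsilon$-far from $\Pi$, each with probability at least $\frac23$. The least possible sample cost is the \emph{sample complexity} $\cS_\Pi(n,\epsilon)$. All implicit constants below are absolute.

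\subsection{Testing Cliques}

A graph has the \textsc{$\rho$-Clique} property if it contains a clique on $\rho n$ vertices. (We assume that $\rho n$ is an integer.) Testing this property is non-trivial only for $\epsilon<\rho^2/2$.

The first bound on its sample complexity was $\tilde O(\rho/\epsilon^4)$~\cite{GGR98}. Feige, Langberg, and Schechtman~\cite{FLS04} improved it to $\tilde O(\rho^4/\epsilon^3)$ and proved a lower bound of $\tilde\Omega(\rho^3/\epsilon^2)$. Using the graph container method, Blais and Seth~\cite{BS23} obtained the upper bound $O(\frac{\rho^3}{\epsilon^2}\ln^3\frac1\epsilon)$, which left a polylogarithmic gap. Our first result closes that gap.

\begin{theorem}\label{thm:clique}
Let $\rho\le\frac12$ and $\epsilon\le\rho^2/64$. For all sufficiently large $n$,
\[
\cS_{\rho\textsc{-Clique}}(n,\epsilon)=\Theta\Big(\frac{\rho^3}{\epsilon^2}\ln^2\frac1\rho\Big).
\]
\end{theorem}

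So no logarithm of $1/\epsilon$ is needed, while two logarithms of $1/\rho$ are. The upper bound holds for every $n$. In the notation of the Densest $k$-Subgraph problem, it says that $O(\frac{n}{\delta^2k}\ln^2\frac{3n}{k})$ vertices suffice to distinguish graphs with a $k$-clique from graphs whose $k$-vertex subgraphs all have density at most $1-\delta$.

Our tester is also tolerant: it accepts graphs within distance $\epsilon/2000$ of the property. Seth~\cite{Seth25} previously obtained tolerance $\Omega(\epsilon/\ln^4\frac1\epsilon)$ with $O(\frac{\rho^3}{\epsilon^2}\ln^5\frac1\epsilon)$ vertices.

\subsection{Testing Colorability}

Testing the \textsc{$k$-Colorable} property is non-trivial only for $\epsilon<\frac1{2k}$. The original bound of $\tilde O(k^2/\epsilon^3)$~\cite{GGR98} was improved to $\tilde O(k/\epsilon^2)$ by Alon and Krivelevich~\cite{AK02}, to $\tilde O(k^6/\epsilon)$ by Sohler~\cite{Sohler12}, and to $O(\frac k\epsilon\ln^2\frac1\epsilon)$ by Blais and Seth~\cite{BS23}. Kushnir and Shapira~\cite{KS26} then obtained $O(\frac k\epsilon\ln\frac1\epsilon)$, and Xu~\cite{Xu26} obtained $O(\frac{k\ln k}{\epsilon})$.

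All of these bounds are at least linear in $k$. Subsampling theorems for dense constraint satisfaction problems~\cite{BHHS11,BCC26} give bounds that are polylogarithmic in the alphabet size and polynomial in $1/\epsilon$. Since $\epsilon<1/k$ for colorability, the exact power of $1/\epsilon$ in such a bound is decisive.

The natural tester accepts if and only if $G[S]$ is $k$-colorable. Alon and Krivelevich showed that it needs $\Omega(1/\epsilon)$ vertices. Kushnir and Shapira improved this to $\Omega(\frac{\ln k}\epsilon)$ and conjectured that $\Theta(\frac{\ln k}{\epsilon})$ is the truth (see~\cite{Xu26}). We show that the dependence on $k$ is indeed polylogarithmic.

\begin{theorem}\label{thm:col}
For every $k\ge2$, the natural tester is an $\epsilon$-tester for $k$-colorability with $O(\frac{\ln^2k}{\epsilon})$ sampled vertices. In particular, $\cS_{k\textsc{-Colorable}}(n,\epsilon)=O(\frac{\ln^2k}{\epsilon})$.
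\end{theorem}

For $\epsilon=\Theta(1/k)$, this bound is sublinear for all $k=o(n/\ln^2n)$, whereas the bounds of~\cite{BS23,KS26,Xu26} require $k=o(\sqrt n)$. The second logarithm cannot be removed, even if two-sided error is allowed.

\begin{theorem}\label{thm:col-lb}
There is a constant $k_0$ such that for $k\ge k_0$, $k\epsilon\le(\ln k)^{-30}$, and all sufficiently large $n$,
\[
\cS_{k\textsc{-Colorable}}(n,\epsilon)=\Omega\Big(\frac{\ln k}{\epsilon}\cdot\ln\min\Big\{k,\frac1{k\epsilon}\Big\}\Big).
\]
\end{theorem}

Hence, for each fixed $\alpha>0$ and large $k$, the sample complexity is $\Theta(\frac{\ln^2k}{\epsilon})$ throughout the range $\epsilon\le k^{-1-\alpha}$, with a lower bound constant that depends on $\alpha$. In particular, the conjecture of Kushnir and Shapira is false.

\subsection{Proof Overview and the Best-Response Method}\label{sect:overview}

By taking complements, we may replace \textsc{$\rho$-Clique} with the property \textsc{$\rho$-IndepSet} of having an independent set of size $\rho n$. We view both of our problems as the minimization of a quadratic form. There is a finite set $\Omega$ and a \emph{conflict graph} on $\Omega$ with adjacency matrix $A$. Each distribution $\lambda$ on $V=V(G)$ has a convex set $\cK(\lambda)$ of \emph{fractional solutions}, which are distributions on $\Omega$.
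\begin{itemize}
\item For independent sets, $\Omega=V$ and the conflict graph is $G$. The set $\cK(\lambda)$ consists of the distributions $g$ with $g\le\lambda/\rho$ pointwise.
\item For colorings, $\Omega=V\times[k]$, and $(u,c)$ conflicts with $(v,c)$ whenever $uv$ is an edge. The set $\cK(\lambda)$ consists of the distributions whose marginal on $V$ is $\lambda$.
\end{itemize}
Write $A(g,h)=\sum_{u,v}g(u)A(u,v)h(v)$, and define
\[
\opt(\lambda)=\min_{g\in\cK(\lambda)}A(g,g)\qquad\text{and}\qquad\br_\lambda(h)=\min_{g\in\cK(\lambda)}A(g,h).
\]
The second quantity is the cost of a \emph{best response} to $h$. Let $\mu$ be the uniform distribution on $V$, and let $\hat\mu$ be the empirical distribution of $s$ independent uniform vertices. Let $\cH$ be the convex hull of $\cK(\mu)\cup\cK(\hat\mu)$. For $\Lambda\ge1$, define the random variable
\[
\Delta_\Lambda=\max_{h\in\cH}\big[\br_\mu(h)-\Lambda\br_{\hat\mu}(h)\big]_+,
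\]
where $[z]_+=\max\{z,0\}$. To analyze a tester we must compare $\opt(\mu)$ with $\opt(\hat\mu)$. Our first lemma shows that it is enough to compare best responses.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
For every sample, $\opt(\mu)\le\Lambda^2\opt(\hat\mu)+(1+\Lambda)\Delta_\Lambda$.
\end{lemma}

This is a real simplification, because a best response depends only on the degrees of individual vertices into $h$. The main work is in the next two lemmas.

\begin{lemma}[Sampling Lemma I]\label{lem:I}
For independent sets, $\E\Delta_{12}=O\big(\ln(3/\rho)/\sqrt{\rho s}\big)$.
\end{lemma}

\begin{lemma}[Sampling Lemma II]\label{lem:II}
For colorings with $k\ge2$, $\E\Delta_2=O(\ln^2k/s)$.
\end{lemma}

In both proofs we replace $h$ by a \emph{random fingerprint}, a list of independent draws from $h$. To resolve degrees of order $\theta$ we need about $L/\theta$ draws, where $L=\ln(3/\rho)$ or $L=\ln k$. Each draw carries $O(L)$ bits of information about the sample. These are the two logarithms in our bounds. For colorings, all scales $\theta$ could contribute equally, which would cost another factor of $\ln(1/\epsilon)$. We avoid this loss by paying only for the information that two independent fingerprints have in common. That quantity telescopes over the scales.

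The lower bounds show that the product of the two logarithms is real. A matrix over $\F_2$ with about $L$ rows and columns has about $L^2$ bits of entropy. Evaluating it on a vector gives only about $L$ bits, and a mismatch between two evaluations is detected by a single edge with constant probability. We encode such a matrix in an independent set, or in each of many color classes.

Several ingredients are borrowed. The multi-scale use of fingerprints and the conflict graph on $V\times[k]$ follow Blais and Seth~\cite{BS23,BS24}. Random fingerprints are an instance of Maurey's empirical method, as used in margin bounds~\cite{SFBL98}. We use offset Rademacher averages~\cite{LRS15} and the standard bound on selection bias by mutual information~\cite{XR17}. Telescoping entropies is familiar from correlation rounding~\cite{BRS11}, and greedy responses to a sample appear in~\cite{GGR98,MS08}. Finally, He~\cite{He26}, Bender and Krauthgamer~\cite{BK26}, and Bei and Wu~\cite{BW26} recently showed that $O(1/\epsilon^2)$ vertices suffice for additive approximation of Max-Cut. Additive comparisons of this kind correspond to $\Lambda=1$ in Lemma~\ref{lem:transfer}, and we claim no novelty for that case.

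\subsection{Discussion}

\paragraph{The remaining range for colorability.}
We have not determined the sample complexity of $k$-colorability when $\epsilon=k^{-1-o(1)}$. There, Theorem~\ref{thm:col} is within a factor $O(\ln^2k)$ of the $\Omega(1/\epsilon)$ bound, and within a factor $O(\ln k)$ of the bound of~\cite{KS26} for the natural tester. Our construction needs room between $\epsilon$ and $1/k$ to force most color classes to carry a full matrix. We do not know whether this is only a limitation of the construction.

\paragraph{Hypergraphs.}
Theorem~\ref{thm:col} extends to all binary constraint satisfaction problems, as we note in Section~\ref{sect:col-proof}. It would be interesting to see whether best responses also give tight bounds for constraints of larger arity~\cite{BS24,BCC26} and for independent sets in hypergraphs~\cite{GNS26}.

\paragraph{Query complexity.}
Our lower bounds count sampled vertices. Testers that query selected pairs can beat the canonical tester for cliques~\cite{BS24}, and the optimal number of queries remains open for both properties.

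\section{The Best-Response Method}

In this section we prove the Transfer Lemma and collect the probabilistic facts that we need. We write $h(f)=\sum_uh(u)f(u)$, and $D_h(u)=\sum_vA(u,v)h(v)$ for the degree of $u$ into $h$. For a list $Z$ of elements of $\Omega$, we write $h_Z$ for its empirical distribution. If $Z$ consists of $t$ independent draws from $h$, then $tD_{h_Z}(u)$ has distribution $\Bin(t,D_h(u))$.

A canonical tester with sample cost $s$ can simulate $s$ independent uniform vertices. It generates the pattern of repetitions itself and fills the pattern with vertices of $S$ in random order. (If $s>n$, it reads the whole graph.) So it can compute $\opt(\hat\mu)$.

\subsection{Fractional Solutions and the Transfer Lemma}

\begin{proposition}\label{prop:round}
If $G$ is $\epsilon$-far from \textsc{$\rho$-IndepSet}, then $\opt(\mu)\ge2\epsilon/\rho^2$ in the setting of independent sets. If $G$ is $\epsilon$-far from $k$-colorable, then $\opt(\mu)\ge2\epsilon$ in the setting of colorings.
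\end{proposition}

\begin{proof}
Let $g\in\cK(\mu)$. In the first setting, $z=\rho ng$ lies in $[0,1]^V$ and its coordinates sum to $\rho n$. If $z_u$ and $z_v$ are both fractional, then $z^{\top}Az$ is concave in the direction $e_u-e_v$, because $(e_u-e_v)^\top A(e_u-e_v)\le0$. So we can make one of the two coordinates integral without increasing $z^\top Az$. Repeating this step gives a set of $\rho n$ vertices that spans at most $\rho^2n^2A(g,g)/2$ edges.

In the second setting, give each vertex $u$ the color $c$ with probability $ng(u,c)$, independently. The expected number of monochromatic edges is $n^2A(g,g)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\nu\in\cK(\hat\mu)$ attain $\opt(\hat\mu)$. Choose $g\in\cK(\mu)$ to minimize $A(g+\Lambda\nu,g+\Lambda\nu)$, and put $h=(g+\Lambda\nu)/(1+\Lambda)\in\cH$. Since $\cK(\mu)$ is convex and $A$ is symmetric, the first-order condition for a minimum gives $A(g'-g,h)\ge0$ for every $g'\in\cK(\mu)$. In other words, $g$ is a best response to $h$. Therefore
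\[
A(g,h)=\br_\mu(h)\le\Lambda\br_{\hat\mu}(h)+\Delta_\Lambda\le\Lambda A(\nu,h)+\Delta_\Lambda.
\]
The lemma follows because $(1+\Lambda)A(g-\Lambda\nu,h)=A(g,g)-\Lambda^2A(\nu,\nu)$.
\end{proof}

\subsection{Basic Properties of Samples}

Let $R=3/\rho$ for independent sets and $R=3k$ for colorings. Let $\xi\in\{-1,1\}^s$ be uniformly random. Given a family $F$ of functions $F_h:V\to[0,1]$ that depend continuously on a distribution $h$, define
\[
\Rad_\beta(F)=\sup_{\pi,\,y_1,\dots,y_s}\ \E_\xi\max_{h\le R\pi}\Big[\sum_{i=1}^s(\xi_i-\beta)F_h(y_i)\Big]_+ .
\]
Here $\pi$ and $h$ range over distributions on $\Omega$, and $y_1,\dots,y_s\in V$.

\begin{proposition}\label{prop:sym}
Let $0<\gamma\le1$ and $\beta=\gamma/(2+\gamma)$. Then both
\[
\E\max_{h\in\cH}\big[\hat\mu(F_h)-(1+\gamma)\mu(F_h)\big]_+\quad\text{and}\quad\E\max_{h\in\cH}\big[\mu(F_h)-(1+\gamma)\hat\mu(F_h)\big]_+
\]
are at most $3\Rad_\beta(F)/s$.
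\end{proposition}

\begin{proof}
Let $x_1,\dots,x_s$ be the sample, and let $x'_1,\dots,x'_s$ be an independent sample with empirical distribution $\hat\mu'$. Put $\pi=(\mu+\hat\mu+\hat\mu')/3$, multiplied by the uniform distribution on $[k]$ in the case of colorings. Every $h\in\cH$ satisfies $h\le R\pi$. By Jensen's inequality and the symmetry between the two samples, both quantities are at most
\[
\frac1s\E\max_{h\le R\pi}\Big[\sum_i\big(F_h(x_i)-(1+\gamma)F_h(x_i')\big)\Big]_+.
\]
Exchange $x_i$ and $x_i'$ whenever $\xi_i=-1$. This changes neither $\pi$ nor the expectation, and it turns the $i$-th summand into
\[
(1+\gamma/2)\big((\xi_i-\beta)F_h(x_i)+(-\xi_i-\beta)F_h(x_i')\big).
\]
Maximizing the two resulting sums separately gives the bound $(2+\gamma)\Rad_\beta(F)/s$.
\end{proof}

We write $I(\cdot\,;\cdot)$ for mutual information and $\KL$ for relative entropy, both with natural logarithms.

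\begin{proposition}\label{prop:info}
Let $W$ be a finitely valued random variable, jointly distributed with $\xi$, and let $a(W)\in[0,1]^s$. For every $\beta>0$,
\[
\E\sum_i(\xi_i-\beta)a_i(W)\le\frac{I(\xi;W)}{2\beta}.
\]
\end{proposition}

\begin{proof}
For fixed $a\in[0,1]^s$, the bound $\cosh z\le e^{z^2/2}$ gives
\[
\E\exp\Big(2\beta\sum_i(\xi_i-\beta)a_i\Big)\le\exp\Big(2\beta^2\sum_i(a_i^2-a_i)\Big)\le1.
\]
Apply the Donsker--Varadhan inequality $\E_PX\le\KL(P\|Q)+\ln\E_Qe^X$, where $P$ is the joint law of $(\xi,W)$ and $Q$ is the product of its marginals.
\end{proof}

For the lower bounds we fix a finite graph whose vertices we call \emph{types}. Given a distribution $\lambda$ on the types, its \emph{blow-up} has $n$ randomly labeled vertices, of which $\lambda(u)n$, rounded up or down, have type $u$. Two vertices are adjacent if their types are. Given a reference distribution $\lambda_0$ with full support, write $\langle\lambda,\lambda'\rangle=\sum_u\lambda(u)\lambda'(u)/\lambda_0(u)$.

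\begin{proposition}\label{prop:chi}
Let $\lambda,\lambda'$ be independent copies of a random distribution on the types that takes finitely many values. Suppose that for all large $n$, the blow-up of $\lambda$ always has property $\Pi$ and the blow-up of $\lambda_0$ is $\epsilon$-far from $\Pi$. If $\E\langle\lambda,\lambda'\rangle^s\le\frac54$, then $\cS_\Pi(n,\epsilon)>s$ for all large $n$.
\end{proposition}

\begin{proof}
We may reveal the types of the sampled vertices to the tester. As $n\to\infty$, their joint law converges to $\lambda_0^{\otimes s}$ in one case and to the mixture $\E\lambda^{\otimes s}$ in the other. The $\chi^2$-divergence of the mixture from $\lambda_0^{\otimes s}$ is $\E\langle\lambda,\lambda'\rangle^s-1\le\frac14$. Hence the total variation distance between the two laws is at most $\frac14<\frac13$.
\end{proof}

We will also use the fact that $\F_2^m$ has at most $4\cdot2^{j(m-j)}$ subspaces of dimension $j$.

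\section{Testing Cliques and Independent Sets}

In this section we prove Theorem~\ref{thm:clique}, working with independent sets throughout.

\subsection{Proof of Sampling Lemma I}

Put $L=\ln R\ge1$ and $\gamma_0=L/\sqrt{\rho s}$. We must show that $\E\Delta_{12}=O(\gamma_0)$. Since $\Delta_{12}\le1$, we may assume that $\gamma_0\le1$. Call an integer $j\ge0$ a \emph{scale} if $\gamma_j:=2^{j/2}\gamma_0\le1$.

\paragraph{Test functions.}
Fix a scale $j$. Set $\theta=\theta_j=2^{-j}/3$ and $t=\lceil\frac8\theta\ln\frac R\theta\rceil$, and define
\[
\Psi(d)=\E\Big[1-\frac{\Bin(t,d)}{t\theta}\Big]_+\qquad(0\le d\le1).
\]
This is the Bernstein polynomial of a convex nonincreasing function, so it is itself convex and nonincreasing. It satisfies $\Psi(0)=1$ and $1-\Psi(d)\le d/\theta$. By Chernoff's bound, $\Psi(2\theta)\le e^{-t\theta/4}\le(\theta/R)^2$.

Put $\tau=\Psi(3\theta)\le(\theta/R)^2$, and define $\phi=\phi_j=[\Psi-\tau]_+$ and $r=[\tau-\Psi]_+$. Then
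\begin{equation}\label{eq:split}
\phi=\Psi-\tau+r.
\end{equation}
The function $r$ vanishes on $[0,3\theta]$. By convexity of $\Psi$, it is Lipschitz with constant at most $\Psi(2\theta)/\theta\le\theta/R^2$. The function $\phi$ vanishes on $[3\theta,1]$, and $a:=\phi(0)\ge\frac12$. Since $a-\phi$ is concave on $[0,3\theta]$, we have
\begin{equation}\label{eq:ramp}
a-\phi(d)\le\frac d\theta\quad\text{for all }d,\qquad a-\phi(d)\ge\frac d{12\theta}\quad\text{for }d\le6\theta.
\end{equation}
Finally, let
\[
X_j=\max_{h\in\cH}\big[\hat\mu(\phi_j(D_h))-(1+\gamma_j)\mu(\phi_j(D_h))\big]_+.
\]

\paragraph{Reduction to the test functions.}
We claim that
\begin{equation}\label{eq:reduce}
\Delta_{12}\le2\gamma_0+12\sum_j\theta_j\Big(\gamma_j+\frac{X_j}\rho\Big),
\end{equation}
where the sum is over all scales.

Fix $h\in\cH$, and let $d^*$ be the least number such that $\mu(D_h\le d^*)\ge\rho$. There is a best response $g\in\cK(\mu)$ to $h$ that equals $\mu/\rho$ where $D_h<d^*$ and vanishes where $D_h>d^*$. If $d^*\le2\gamma_0^2$, then $\br_\mu(h)\le2\gamma_0$ and we are done. Otherwise, the integer $j$ with $2^{-j}\le d^*<2^{1-j}$ is a scale, and $3\theta\le d^*<6\theta$ for $\theta=\theta_j$.

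Write $f=\phi_j(D_h)$. This function vanishes where $D_h\ge d^*$, so $\mu(f)/\rho=g(f)\le1$. Hence every $\nu\in\cK(\hat\mu)$ satisfies
\[
\nu(f)\le\hat\mu(f)/\rho\le g(f)+\gamma_j+X_j/\rho.
\]
Using both inequalities in~\eqref{eq:ramp}, we get
\[
g(D_h)\le12\theta\,g(a-f)\le12\theta\big(\nu(a-f)+\gamma_j+X_j/\rho\big)\le12\,\nu(D_h)+12\theta(\gamma_j+X_j/\rho).
\]
Minimizing over $\nu$ proves~\eqref{eq:reduce}.

\paragraph{Bounding one scale.}
We apply Proposition~\ref{prop:sym} to $F_h=\phi(D_h)$, with $\beta=\gamma_j/(2+\gamma_j)\in[\gamma_j/3,\gamma_j]$. Fix $\pi$ and $y_1,\dots,y_s$. By~\eqref{eq:split} and $r\ge0$,
\[
\sum_i(\xi_i-\beta)\phi(D_h(y_i))\le\sum_i(\xi_i-\beta)\Psi(D_h(y_i))+\tau\Big(\Big|\sum_i\xi_i\Big|+\beta s\Big)+\Big|\sum_i\xi_ir(D_h(y_i))\Big|.
\]
We bound the expected maximum over $h\le R\pi$ of the positive part of each of the three terms.

For the first term, let $h=h(\xi)$ be a maximizer, and let $\chi\in\{0,1\}$ indicate whether the maximum is positive. Let $Z$ consist of $t$ independent draws from $h$. Then $I(\xi;Z)\le t\,\E\KL(h\|\pi)\le tL$, and so $I(\xi;(Z,\chi))\le tL+1$. Given $\xi$, the mean of $[1-D_{h_Z}(y_i)/\theta]_+$ is $\Psi(D_h(y_i))$. So Proposition~\ref{prop:info}, applied with $a_i=\chi\cdot[1-D_{h_Z}(y_i)/\theta]_+$, gives the bound $(tL+1)/(2\beta)$.

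The second term has expectation at most $(\sqrt s+\beta s)/R^2$.

For the third term we use the contraction principle~\cite[Theorem 4.12]{LT91}. It states that if $r$ is $\kappa$-Lipschitz and $r(0)=0$, then every bounded set $T\subseteq\mathbb R^s$ satisfies
\[
\E\sup_{z\in T}\Big|\sum_i\xi_ir(z_i)\Big|\le2\kappa\,\E\sup_{z\in T}\Big|\sum_i\xi_iz_i\Big|.
\]
Since $h\le R\pi$, the third term therefore contributes at most
\[
\frac{2\theta}{R^2}\cdot R\sum_v\pi(v)\E\Big|\sum_i\xi_iA(y_i,v)\Big|\le\frac{2\sqrt s}R.
\]

Altogether, $\E X_j=O\big(\frac1s(tL/\gamma_j+\rho\sqrt s+\gamma_j\rho^2s)\big)$. Since $t\theta_j=O((j+1)L)$, it follows that
\[
\theta_j\Big(\gamma_j+\frac{\E X_j}\rho\Big)=O\Big(\theta_j\gamma_j+\frac{(j+1)L^2}{\rho s\gamma_j}+\frac{\theta_j}{\sqrt s}\Big)=O\big((j+1)2^{-j/2}\gamma_0\big).
\]
Summing over $j$ in~\eqref{eq:reduce} completes the proof of Lemma~\ref{lem:I}.\qed

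\subsection{The Lower Bound}

\begin{lemma}\label{lem:clique-lb}
For $\rho\le\frac12$, $\epsilon\le\rho^2/64$, and all sufficiently large $n$, we have $\cS_{\rho\textsc{-IndepSet}}(n,\epsilon)=\Omega(\frac{\rho^3}{\epsilon^2}\ln^2\frac1\rho)$.
\end{lemma}

\begin{proof}
Put
\[
\delta=32\epsilon/\rho^2\le\tfrac12,\qquad\rho_0=(1-\delta)\rho,\qquad m=\lfloor\log_2(1/\rho)\rfloor\ge1,\qquad K=2^m.
\]
We use the symplectic graph. Its types are the pairs $(x,a)\in\F_2^m\times\F_2^m$, and $(x,a)$ is adjacent to $(x',a')$ when $x^\top a'+x'^\top a=1$. We add one more type $\star$, adjacent to every type including itself, so that its vertices form a clique. The distribution $\lambda_0$ gives weight $\rho_0/K$ to each pair and the remaining weight $1-K\rho_0>0$ to $\star$.

\emph{The blow-up of $\lambda_0$ is $\epsilon$-far.} This is a version of Hoffman's eigenvalue bound. The symmetric matrix $\Sigma$ with entries $(-1)^{x^\top a'+x'^\top a}$ satisfies $\Sigma^2=K^2\cdot\mathrm{Id}$, so its eigenvalues are $\pm K$. If $z$ is a vector indexed by the pairs, with $0\le z\le\rho_0/K$ and total mass $p$, then
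\[
A(z,z)=\tfrac12(p^2-z^\top\Sigma z)\ge\tfrac12(p^2-K\|z\|_2^2)\ge\tfrac12p(p-\rho_0),
\]
where $A$ is now the adjacency matrix of the types.

Consider a set of $\rho n$ vertices, of which $qn$ have type $\star$. If $q\ge\delta\rho/2$, then these vertices alone are incident to at least $(\delta\rho^2/4-o(1))n^2$ edges of the set. Otherwise $p=\rho-q$ satisfies $p\ge\rho/2$ and $p-\rho_0\ge\delta\rho/2$, and the set spans at least $(\delta\rho^2/16-o(1))n^2$ edges. Both bounds exceed $\epsilon n^2$ for large $n$.

\emph{The planted instances.} For a symmetric matrix $M\in\F_2^{m\times m}$, the set $I_M=\{(x,Mx):x\in\F_2^m\}$ is independent and $\lambda_0(I_M)=\rho_0$. Let $u_M$ be the uniform distribution on $I_M$, and put $\lambda_M=(1-w)\lambda_0+wu_M$ with $w=4\delta\rho\le1$. Then
\[
\lambda_M(I_M)=\rho_0+w(1-\rho_0)\ge(1+\delta)\rho.
\]
So the blow-up of $\lambda_M$ has an independent set of size $\rho n$ for large $n$.

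\emph{The second moment.} Choose $M$ and $M'$ independently and uniformly, and let $J=\dim\ker(M-M')$. Then $|I_M\cap I_{M'}|=2^J$, and so
\[
\langle\lambda_M,\lambda_{M'}\rangle=1+w^2\big(2^{J-m}/\rho_0-1\big)\le\exp\big(32\delta^2\rho\,2^{J-m}\big).
\]
A uniform symmetric matrix vanishes on a given $j$-dimensional subspace with probability $2^{-jm+j(j-1)/2}$. A union bound over subspaces gives $\Pr[J\ge j]\le4\cdot2^{-j(j+1)/2}$. Also, $m^22^{j-m}\le3(j^2+1)$ for $0\le j\le m$. Hence, for $s\le cm^2/(32\delta^2\rho)$,
\[
\E\langle\lambda_M,\lambda_{M'}\rangle^s\le1+\sum_{j\ge0}4\cdot2^{-j(j+1)/2}\big(e^{3c(j^2+1)}-1\big).
\]
This is at most $\frac54$ when $c$ is a small enough absolute constant. Proposition~\ref{prop:chi} now gives the lower bound $\Omega(m^2/(\delta^2\rho))$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clique}}

The lower bound is Lemma~\ref{lem:clique-lb}. It remains to prove the upper bound, which we state in its full generality.

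\begin{clique-precise}[Upper bound, precise formulation]
For all $n$, $0<\rho\le1$, and $0<\epsilon\le\rho^2$, there is a canonical tester with sample cost $O(\frac{\rho^3}{\epsilon^2}\ln^2\frac3\rho)$ with the following guarantees, each holding with probability at least $\frac23$. It rejects graphs that are $\epsilon$-far from \textsc{$\rho$-IndepSet}. It accepts graphs in which some $\rho n$ vertices span at most $\epsilon n^2/2000$ edges.
\end{clique-precise}

\begin{proof}
Put $\delta=\epsilon/\rho^2$ and $s=\lceil C\ln^2(3/\rho)/(\rho\delta^2)\rceil$ for a large constant $C$. The tester accepts if and only if $\opt(\hat\mu)\le\delta/144$.

Suppose that $G$ is $\epsilon$-far and the tester accepts. Proposition~\ref{prop:round} and Lemma~\ref{lem:transfer} give $2\delta\le\delta+13\Delta_{12}$. By Lemma~\ref{lem:I} and Markov's inequality, this has probability $O(1/\sqrt C)$, which is at most $\frac13$.

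Now suppose that a set $U$ of $\rho n$ vertices spans at most $\epsilon n^2/2000$ edges. Let $\hat\mu_U$ be the restriction of $\hat\mu$ to $U$, and let $p=\hat\mu(U)$. If $p\ge\rho$, put $\nu=\hat\mu_U/p$. Otherwise, extend $\hat\mu_U/\rho$ to some $\nu\in\cK(\hat\mu)$ by adding mass $1-p/\rho$. In both cases
\[
A(\nu,\nu)\le A(\hat\mu_U,\hat\mu_U)/\rho^2+2[1-p/\rho]_+.
\]
The matrix $A$ has zero diagonal, and $p$ has mean $\rho$ and variance at most $\rho/s$. Therefore
\[
\E\opt(\hat\mu)\le\frac\delta{1000}+\frac2{\sqrt{\rho s}}\le\frac\delta{432}.
\]
By Markov's inequality, the tester accepts with probability at least $\frac23$.
\end{proof}

\section{Testing $k$-Colorability}

In this section we prove Theorems~\ref{thm:col} and~\ref{thm:col-lb}. A best response now gives each vertex its cheapest color, so
\[
\br_\lambda(h)=\lambda(F_h),\qquad\text{where }F_h(u)=\min_{c\in[k]}D_h(u,c).
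\]

\subsection{Proof of Sampling Lemma II}

For $j\ge1$, put $\theta_j=2^{-j}$ and $\phi_j(d)=\min\{[d-\theta_j]_+,\theta_j\}$. Then $\sum_j\phi_j(d)=d$ for all $d\in[0,1]$. Let $\eta=1/144$ and $T=\lceil C\ln k\rceil$ for a large constant $C$, and put $t_j=2^jT$. We first show that a fingerprint of length $t_j$ determines the $j$-th layer of $F_h$ up to a small error.

\begin{lemma}\label{lem:accuracy}
Fix a distribution $h$ and a vertex $y$, and let $Z_j$ consist of $t_j$ independent draws from $h$. Then
\[
\sum_{j\ge1}\E\big|\phi_j(F_{h_{Z_j}}(y))-\phi_j(F_h(y))\big|\le4\eta F_h(y).
\]
\end{lemma}

\begin{proof}
Write $f=F_h(y)$, and let $e_j$ be the $j$-th summand. We bound $e_j$ in two ways.

First, $e_j\le\eta^2\theta_j$. To see this, let $d_c=D_h(y,c)$ and let $\hat d_c=D_{h_{Z_j}}(y,c)$. Recall that $t_j\theta_j=T$. If $d_c\le4\theta_j$, then Chernoff's bound gives $|\hat d_c-d_c|\le\eta^2\theta_j/2$, except with probability $2e^{-\Omega(\eta^4T)}$. If $d_c>4\theta_j$, then $\hat d_c\ge2\theta_j$ except with probability $e^{-T/2}$, and in that case $\phi_j(\hat d_c)=\phi_j(d_c)$. So for large $C$, with probability at least $1-\eta^2/2$ we have $|\phi_j(\hat d_c)-\phi_j(d_c)|\le\eta^2\theta_j/2$ for all $k$ colors at once. The bound follows because $\phi_j$ commutes with taking minima and has values in $[0,\theta_j]$.

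Second, $e_j\le f^2/\theta_j$ when $f\le\theta_j$. In this case $\phi_j(f)=0$. Take a color $c$ with $d_c=f$, and let $N=t_j\hat d_c$, which has distribution $\Bin(t_j,f)$. Since $[N-T]_+\le N(N-1)/T$,
\[
e_j\le\frac{\E[N-T]_+}{t_j}\le\frac{t_jf^2}T=\frac{f^2}{\theta_j}.
\]

Use the first bound when $\theta_j\le f/\eta$ and the second bound otherwise. Each of the two resulting geometric sums is at most $2\eta f$.
\end{proof}

By Proposition~\ref{prop:sym} with $\gamma=1$, Lemma~\ref{lem:II} follows from the next lemma.

\begin{lemma}\label{lem:offset}
$\Rad_{1/3}(F)\le6T\ln(6k)$.
\end{lemma}

\begin{proof}
Fix $\pi$ and $y_1,\dots,y_s$. Add to $\Omega$ a point that has no conflicts, and replace $\pi$ by its average with the point mass on this new point. That point mass has $F_h\equiv0$, and Lemma~\ref{lem:accuracy} holds unchanged on the larger set. It therefore suffices to prove the following. For every choice of distributions $h=h(\xi)\le6k\pi$, the values $f_i=F_h(y_i)$ satisfy
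\begin{equation}\label{eq:goal}
\E\sum_i(\xi_i-\tfrac13)f_i\le6T\ln(6k).
\end{equation}

\emph{Resampling the fingerprint.} For each $j$, form a Markov chain
\[
\xi\ \to\ h\ \to\ Z_j\ \to\ h'_j\ \to\ Z_j'
\]
as follows. The list $Z_j$ consists of $t_j$ independent draws from $h$. The distribution $h_j'$ is drawn from the conditional law of $h$ given $Z_j$. The list $Z_j'$ consists of $t_j$ independent draws from $h_j'$.

The three pairs $(h,Z_j)$, $(h'_j,Z_j)$, and $(h'_j,Z'_j)$ have the same law. Put $G_{ij}=\phi_j(F_{h_{Z_j'}}(y_i))$. Applying the triangle inequality along the chain, and then Lemma~\ref{lem:accuracy} to each of the three pairs, gives
\begin{equation}\label{eq:approx}
\sum_j\E|G_{ij}-\phi_j(f_i)|\le12\eta\,\E f_i .
\end{equation}

\emph{The information telescopes.} By the data processing inequality, $I(\xi;Z_j')\le I(Z_j;Z_j')$. Let $P_t$ be the law of $t$ draws from the random distribution $h$, that is, $P_t=\E h^{\otimes t}$. Put
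\[
b_j=\frac1{t_j}\KL\big(P_{t_j}\,\big\|\,\pi^{\otimes t_j}\big).
\]
Since $h\le6k\pi$, we have $0\le b_j\le\ln(6k)$. The lists $Z_j$ and $Z'_j$ each have law $P_{t_j}$, and together they have law $P_{2t_j}=P_{t_{j+1}}$. Hence $I(Z_j;Z_j')=2t_j(b_{j+1}-b_j)$, and
\begin{equation}\label{eq:telescope}
\sum_j\theta_jI(\xi;Z_j')\le2T\sum_j(b_{j+1}-b_j)\le2T\ln(6k).
\end{equation}

\emph{Conclusion.} The numbers $G_{ij}/\theta_j\in[0,1]$ are functions of $Z_j'$. So Proposition~\ref{prop:info} with $\beta=\frac16$ gives
\[
\E\sum_i(\xi_i-\tfrac16)G_{ij}\le3\theta_jI(\xi;Z_j').
\]
Sum this over $j$, and use~\eqref{eq:approx}, \eqref{eq:telescope}, the identity $\sum_j\phi_j(f_i)=f_i$, and the bound $|\xi_i-\frac16|\le2$. We obtain
\[
\E\sum_i(\xi_i-\tfrac16)f_i\le6T\ln(6k)+24\eta\,\E\sum_if_i.
\]
Since $24\eta=\frac16$, this is~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}}\label{sect:col-proof}

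The natural tester always accepts $k$-colorable graphs. Suppose that $G$ is $\epsilon$-far from $k$-colorable. We can couple $s$ independent uniform vertices with the set $S$ so that they all lie in $S$. If $G[S]$ is $k$-colorable, then $\opt(\hat\mu)=0$. In that case Proposition~\ref{prop:round} and Lemma~\ref{lem:transfer} give $2\epsilon\le3\Delta_2$. By Lemma~\ref{lem:II} and Markov's inequality,
\[
\Pr\big[G[S]\text{ is $k$-colorable}\big]=O\Big(\frac{\ln^2k}{\epsilon s}\Big).
\]
This is at most $\frac13$ when $s$ is a large enough constant multiple of $\ln^2k/\epsilon$.\qed

\begin{remark}
The proof applies to any conflict graph on $V\times[k]$ with no edges inside the sets $\{u\}\times[k]$. It therefore gives the same bound for testing satisfiability of binary constraint satisfaction problems over an alphabet of size $k$. Here an instance is $\epsilon$-far if every assignment violates the constraints of at least $\epsilon n^2$ pairs of variables. The bound of~\cite{BS24} for this problem is $\tilde O(k/\epsilon)$.
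\end{remark}

\subsection{Proof of Theorem~\ref{thm:col-lb}}

Throughout the proof $k$ is large, and $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, uniformly in $\epsilon$. Set
\begin{gather*}
m=\Big\lfloor\tfrac15\log_2\min\Big\{k,\frac1{k\epsilon}\Big\}\Big\rfloor,\qquad b=\lfloor\log_2k-m/2\rfloor,\qquad\ell=2^m-1,\\
K=4^{m-1},\qquad B=\lfloor k/(2K)\rfloor,\qquad\gamma=100k\epsilon.
\end{gather*}
The hypothesis on $\epsilon$ gives $2^m\ge\frac12\ln^6k$ and $\gamma<\frac13$. Also $b\ge4m$ and $k/4^m\le B\le2k/4^m$. We will prove a lower bound of $\Omega(mb/\epsilon)$, which is the statement of the theorem.

\paragraph{The construction.}
There are four kinds of types. Their weights define $\lambda_0$.
\begin{itemize}
\item The \emph{palette} consists of $k$ mutually adjacent types, indexed by $[k]$, each of weight $\frac1{3k}$. The first $BK$ indices are split into \emph{groups} $P_1,\dots,P_B$ of size $K$.
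\item Each nonzero $x\in\F_2^m$ is a \emph{position} and has $k$ mutually adjacent \emph{slots}, each of weight $\frac1{3\ell k}$. Every slot has a \emph{label} in $\F_2^b$, and each label occurs at least $\lfloor k/2^b\rfloor$ times at each position.
\item A \emph{probe} is a triple $(\sigma,Y,Q)$, where $\sigma\in[B]$, $Y\in\F_2^{2\times b}$ has rank $2$, and $Q\in\F_2^{2\times m}$. The probes share a total weight of $\gamma$ equally.
\item One isolated type carries the remaining weight.
\end{itemize}
The probe $(\sigma,Y,Q)$ is adjacent to every palette type outside $P_\sigma$ and to every probe with a different first coordinate. It is also adjacent to a slot with position $x$ and label $a$ whenever $Ya\ne Qx$. There are no other edges.

\begin{lemma}\label{lem:far}
For large $n$, the blow-up of $\lambda_0$ is $\epsilon$-far from $k$-colorable.
\end{lemma}

\begin{proof}
Vertices of the same type are non-adjacent and have the same neighbors, so some optimal coloring is constant on each type. Define the \emph{cost} of a coloring of the types to be the sum of $\lambda_0(u)\lambda_0(v)$ over its monochromatic edges $uv$. It suffices to show that every coloring has cost greater than $2\epsilon$. Suppose that some coloring has cost at most $2\epsilon$.

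This coloring has at most $18k^2\epsilon$ monochromatic edges inside the palette, and at most $18\ell^2k^2\epsilon$ among the slots. A clique of size $k$ that misses $r$ colors has at least $r$ monochromatic edges. So the number $r$ of colors missing from the palette is at most $18k^2\epsilon$, and at most $18\ell^2k^2\epsilon$ colors are missing from some position. Moreover, at most $36k^2\epsilon$ palette types share their color with another palette type.

Call a group \emph{intact} if each color used on it appears at every position. Both $r$ and the number of groups that are not intact are at most
\[
54\cdot4^mk^2\epsilon\le54k/8^m\le B/8.
\]

Consider an intact group $P_\sigma$ and a color used on it. At each position $x$, choose a slot of this color, and let $a_x$ be its label. Say that the probe $(\sigma,Y,Q)$ \emph{fits} this color if $Ya_x=Qx$ for more than $3\ell/4$ positions $x$. Two distinct matrices $Q$ agree on fewer than $\ell/2$ positions, so for each $Y$ at most one $Q$ fits. Hence at most a $K/4^m=\frac14$ fraction of the probes with first coordinate $\sigma$ fit some color used on $P_\sigma$.

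Call a probe \emph{bad} if its group is intact and it fits no color used on that group. The bad probes have total weight at least $\frac78\cdot\frac34\gamma\ge\gamma/2$.

Suppose that the color of a bad probe appears on the palette. If it appears on the probe's own group, then the probe is adjacent to at least $\ell/4$ slots of that color. Otherwise the probe is adjacent to a palette type of that color. In both cases these neighbors have weight at least $\frac1{12k}$. Such probes therefore have total weight at most $24k\epsilon\le\gamma/4$.

It follows that the probes whose colors are missing from the palette have total weight $W\ge\gamma/4$. In particular $r\ge1$. Probes of different groups are adjacent, and the probes of one group have weight $\gamma/B\le W/(2r)$. By the Cauchy--Schwarz inequality, the cost is at least
\[
\frac12\Big(\frac{W^2}r-\frac{W\gamma}B\Big)\ge\frac{W^2}{4r}\ge\frac{(25k\epsilon)^2}{72k^2\epsilon}>2\epsilon,
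\]
which is a contradiction.
\end{proof}

\paragraph{The planted instances.}
Let $\bM=(M_i)_{i\le BK}$ be a sequence of independent uniform matrices in $\F_2^{b\times m}$. The distribution $\lambda_\bM$ agrees with $\lambda_0$ outside the probes. It spreads weight $\gamma$ over the probes according to the following experiment: choose $i\le BK$ and a rank-$2$ matrix $Y$ uniformly, and output $(\sigma,Y,YM_i)$, where $i\in P_\sigma$.

Call $\bM$ \emph{balanced} if, for every position $x$ and label $a$, at most $\lfloor k/2^b\rfloor$ indices $i$ satisfy $M_ix=a$. The number of such indices is binomial with mean at most $\frac12k/2^b$, and $k/2^b\ge2^{m/2}\ge\frac12\ln^3k$. By Chernoff's bound and a union bound over at most $k^2$ pairs $(x,a)$, the sequence $\bM$ is balanced with probability $1-o(1)$.

If $\bM$ is balanced, then the blow-up of $\lambda_\bM$ is $k$-colorable. Give color $i$ to palette type $i$. At each position $x$, color the slots bijectively so that each color $i\le BK$ goes to a slot with label $M_ix$. Give each probe of positive weight the color of an index $i$ that generates it. No edge is monochromatic.

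\paragraph{The second moment.}
For $N\in\F_2^{b\times m}$, define $\kappa(N)=4^m\Pr_Y[YN=0]$, where $Y$ is uniform among the matrices of rank $2$. Expanding the inner product gives
\begin{equation}\label{eq:inner}
\langle\lambda_\bM,\lambda_{\bM'}\rangle=1+\frac\gamma{BK^2}\sum_{\sigma\in[B]}\ \sum_{i,i'\in P_\sigma}\big(\kappa(M_i-M'_{i'})-1\big).
\end{equation}
Let $s=\lfloor BKmb/(100\gamma)\rfloor$ and $\tau=s\gamma/(BK^2)$. Since $BK\ge k/4$, we have $s=\Omega(mb/\epsilon)$. Also $\tau\le mb/(100K)$.

\begin{lemma}\label{lem:mgf}
For uniform $N$, we have $\E\kappa(N)=1$ and $\E e^{\tau(\kappa(N)-1)}\le1+\zeta$, where $\zeta\ge0$ satisfies $BK^2\zeta=o(1)$.
\end{lemma}

\begin{proof}
For each $Y$ of rank $2$, the matrix $YN$ is uniform in $\F_2^{2\times m}$. So $\E\kappa(N)=1$. If $N$ has rank $m-j$, then
\[
\kappa(N)=4^m\frac{(2^{b-m+j}-1)(2^{b-m+j}-2)}{(2^b-1)(2^b-2)}\le4^j,
\]
and for $j=0$ we also have $\kappa(N)\ge1-3\cdot2^{m-b}$. A union bound over subspaces shows that $N$ has rank at most $m-j$ with probability at most $4\cdot2^{-j(b-m)}$. Using $e^z\le1+z+z^2e^{[z]_+}$, we get
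\[
\E e^{\tau(\kappa(N)-1)}\le1+\tau^2\Big(9\cdot4^{m-b}+\sum_{j=1}^m4\cdot2^{-j(b-m)}16^je^{\tau4^j}\Big).
\]
For $j\le m/2$ we have $\tau4^j\le mb2^{-m}\le1$. For $j>m/2$ we have $\tau4^j\le mb/25\le2jb/25$. Since $b-m\ge3b/4$, the $j$-th summand is then at most $4\cdot2^{-j(b-m)/2}$. So the expression in parentheses is $O(2^{m-b})$, and we may take $\zeta=O(\tau^22^{m-b})$. Finally,
\[
BK^2\zeta=O\big(B(mb)^22^{m-b}\big)=O\big((mb)^22^{-m/2}\big)=o(1),
\]
because $b\le\log_2k$ and $2^m\ge\frac12\ln^6k$.
\end{proof}

For a uniform matrix $M$, define
\[
X_\sigma(\bM')=\E_M\exp\Big(\tau\sum_{i'\in P_\sigma}\big(\kappa(M-M'_{i'})-1\big)\Big)\qquad\text{and}\qquad\Phi(\bM')=K\sum_\sigma\big(X_\sigma(\bM')-1\big).
\]
By Jensen's inequality $X_\sigma\ge1$, so $\Phi\ge0$. For fixed $M$, the matrices $M-M'_{i'}$ are independent and uniform. Lemma~\ref{lem:mgf} therefore gives
\[
\E\Phi\le BK\big((1+\zeta)^K-1\big)=o(1).
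\]
Call a sequence \emph{good} if it is balanced and $\Phi\le\frac1{10}$. By Markov's inequality, a random sequence is good with probability $1-o(1)$. For good $\bM'$, equation~\eqref{eq:inner} and the independence of the $M_i$ give
\[
\E_\bM\langle\lambda_\bM,\lambda_{\bM'}\rangle^s\le\prod_\sigma X_\sigma(\bM')^K\le e^{\Phi(\bM')}\le e^{1/10}.
\]
The inner product is nonnegative. So if $\bM$ and $\bM'$ are both conditioned to be good, the second moment is at most $(1+o(1))e^{1/10}\le\frac54$. Together with Lemma~\ref{lem:far} and Proposition~\ref{prop:chi}, this proves Theorem~\ref{thm:col-lb}.\qed

\begin{thebibliography}{BCC+26}

\bibitem[AK02]{AK02}
N.~Alon and M.~Krivelevich. Testing $k$-colorability. \emph{SIAM Journal on Discrete Mathematics}, 15(2):211--227, 2002.

\bibitem[BCC+26]{BCC26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina, and G.~Malavolta. A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203, 2026.

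\bibitem[BHHS11]{BHHS11}
B.~Barak, M.~Hardt, T.~Holenstein, and D.~Steurer. Subsampling mathematical relaxations and average-case complexity. In \emph{SODA}, 2011.

\bibitem[BK26]{BK26}
I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

\bibitem[BRS11]{BRS11}
B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.

\bibitem[BS23]{BS23}
E.~Blais and C.~Seth. Testing graph properties with the container method. In \emph{FOCS}, 2023. arXiv:2308.03289.

\bibitem[BS24]{BS24}
E.~Blais and C.~Seth. New graph and hypergraph container lemmas with applications in property testing. In \emph{STOC}, 2024. arXiv:2403.18777.

\bibitem[BW26]{BW26}
X.~Bei and W.~Wu. The optimizer's windfall: Bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.

\bibitem[FLS04]{FLS04}
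U.~Feige, M.~Langberg, and G.~Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM Journal on Computing}, 33(6):1338--1368, 2004.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem[GNS26]{GNS26}
E.~Grigorescu, S.~Nasa, and C.~Seth. Testing the independent set property in hypergraphs. arXiv:2607.13011, 2026.

\bibitem[He26]{He26}
S.~He. Testing MAX-CUT in the adjacency matrix model: Tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682, 2026.

\bibitem[KS26]{KS26}
Kushnir and Shapira, 2026. The bounds and the conjecture are cited here as reported in~\cite[Section 1]{Xu26}.

\bibitem[LRS15]{LRS15}
T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization through offset Rademacher complexity. In \emph{COLT}, 2015.

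\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[MS08]{MS08}
C.~Mathieu and W.~Schudy. Yet another algorithm for dense max cut: Go greedy. In \emph{SODA}, 2008.

\bibitem[Set25]{Seth25}
C.~Seth. A tolerant independent set tester. arXiv:2503.21441, 2025.

\bibitem[SFBL98]{SFBL98}
R.~Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee. Boosting the margin: A new explanation for the effectiveness of voting methods. \emph{Annals of Statistics}, 26(5):1651--1686, 1998.

\bibitem[Soh12]{Sohler12}
C.~Sohler. Almost optimal canonical property testers for satisfiability. In \emph{FOCS}, 2012.

\bibitem[XR17]{XR17}
A.~Xu and M.~Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. In \emph{NeurIPS}, 2017.

\bibitem[Xu26]{Xu26}
B.~Xu. An improved bound for testing $k$-colorability. arXiv:2610.31489, 2026.

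\end{thebibliography}

\end{document}
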